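# Unconditionally secure quantum key distribution at the continuous-variable rate with laser pulses and one threshold detector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that laser pulses, a strong phase reference and a single threshold detector suffice for an unconditionally secure key of $\eta/(2\ln2)\approx0.72\eta$ bits per mode, in the limit of small transmission $\eta$ and low noise. This is five times the rate of the two-state scheme with the same reference and detector, and 3.9 times that of decoy-state BB84. Homodyne and heterodyne protocols reach this rate too, but need of order $1/\eta^2$ pulses to produce any key. The present protocol reaches it with of order $1/\eta$ pulses, which is the optimal scaling.

&nbsp;

At long distance, a quantum key distribution scheme is judged by the number of secret bits that it yields per optical mode when the transmission $\eta$ is small. No point-to-point scheme can exceed $-\log_2(1-\eta)\approx1.44\eta$ [1]. With laser pulses, two families reach a constant fraction of this bound under arbitrary attacks.

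The first family uses threshold detectors, which only tell vacuum from light. Koashi [2] proved that a version of Bennett's two-state scheme with a strong reference pulse [3] gives about $0.145\eta$. His second local oscillator (LO) was later traded for photon-number resolution [4]. Decoy-state BB84 [5] gives $\eta/e$ per two-mode pulse, or $0.184\eta$ per mode, and its $d$-dimensional versions give $\eta(\log_2d)/(de)<0.195\eta$. To our knowledge these are the best published rates in this family.

The second family uses Gaussian modulation with homodyne or heterodyne detection, and gives $\eta/(2\ln2)$ [6,7]. Here a noise of order $\eta$ must be resolved on top of the shot noise. This takes of order $1/\eta^2$ pulses [8], whereas the first family works with of order $1/\eta$.

In this paper, we obtain the rate of the second family with the detector and the block length of the first. Let $N$ be the number of pulses, let $\nu\eta$ be the probability of a spurious count, and write $l=\ln(1/\epsilon)$ with $0<\epsilon\le1/2$. We prove that for every sufficiently small $\delta>0$, if

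$$
\eta\le\delta^8,\qquad \nu\le\frac{\delta}{\ln(1/\delta)},\qquad N\ge\frac{l\,\ln^2(1/\delta)}{\delta^6\,\eta},\tag{1}
$$

then the protocol below produces a key of length

$$
n_{\rm key}\ge\Big[\frac1{2\ln2}-O(\delta)\Big]\eta N .\tag{2}
$$

The key is $\epsilon$-correct and $5\sqrt\epsilon$-secret in the composable sense [9] under any attack. Without an eavesdropper, the protocol aborts with probability at most $5\epsilon$. All constants implied by $O(\cdot)$ are absolute. The scaling of $N$ with $\eta$ is optimal, since every protocol obeys $n_{\rm key}\le-N\log_2(1-\eta)+O(1)$ [10].

The gain comes from multiphoton pulses. Alice modulates the intensity, and the raw key records whether Bob's detector clicked. Even if Eve counts all the lost photons, shot noise leaves her less able than Alice to predict a click. Keys of this type have been studied for a passive Eve [11,12], and our task is to cover an active one. For this we combine the device model and the filtering idea of Ref. [2] with a test in which Bob displaces the signal. A recent study of displacement receivers [13] treats entangling-cloner attacks and needs photon-number resolution for its test. We need neither restriction.

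The hardware is that of Ref. [2], with an intensity modulator for Alice and a shutter on Bob's LO. Bob locks his LO to Alice's strong reference pulse, which is not counted as a signal mode. It is shown in Ref. [2] that one may give Eve the phases of both LOs, together with the locking errors, the detector inefficiency and the dark counts. What remains is an ideal multimode threshold detector, preceded by a displacement of Bob's choice. We work in this model, with $\eta$ including the detector efficiency.

The parameters are a distribution $P$ of intensities on $[\mu_-,\mu_+]$, with $\mu_->0$ and mean $m$, a number $c\ge\mu_+$, and a test probability $\tau\le1/2$. We put $x=\eta\mu_+$ and $q=\eta c$, assume $q\le1/10$, and define

$$
f(1|\mu)=\frac{\mu}{\mu+c},\qquad f(0|\mu)=\frac{c}{\mu+c}.
$$

Alice and Bob also fix thresholds $\bar n,\bar n',\bar T$ and $L_-\le L_+$, and proceed as follows.

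(i) For each pulse, Alice draws $\mu$ from $P$ and a uniform phase $\phi$. She sends the coherent state of amplitude $\alpha=\sqrt\mu\,e^{i\phi}$.

(ii) With probability $\tau$, Bob treats the pulse as a *test*: he displaces it by $-\sqrt x\,e^{i\theta}$, with $\theta$ uniform, and detects it. Otherwise it is a *data* pulse, which he detects with the LO blocked. If a data pulse clicks, he keeps it with bit value $b=1$. If it does not click, he keeps it with probability $q$, with $b=0$.

(iii) After all pulses have arrived, Bob announces the tests with their phases and outcomes, and the positions of the $n$ kept pulses. Alice announces $\alpha$ for the $n'$ tests that clicked. Each of these scores

$$
T=e^{x}\big[1+2x+2\sqrt{\mu/\mu_+}\,\cos(\theta-\phi)\big],\tag{3}
$$

and the other tests score $T=0$. Note that $|T|\le4$. The protocol aborts unless $n\le\bar n$, $n'\le\bar n'$ and $\sum T\le\bar T$.

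(iv) Bob announces a two-universal hash of his $n$-bit string $\mathbf b$, of length $n_{\rm EC}=\lceil(L_++l)/\ln2\rceil$. Alice lists the strings $\mathbf b'$ for which $L(\mathbf b')\equiv-\sum_i\ln f(b'_i|\mu_i)$ lies in $[L_-,L_+]$. She accepts if exactly one of them has the announced hash.

(v) Both apply a second two-universal hash to obtain $n_{\rm key}$ bits.

Since $\sum_{\mathbf b'}e^{-L(\mathbf b')}=1$, Alice's list has at most $e^{L_+}$ entries. A wrong entry therefore matches the hash with probability at most $\epsilon$, so the key is $\epsilon$-correct under any attack.

For the proof of secrecy we need some notation. Let $p_k=\int e^{-\mu}\mu^kP(d\mu)/k!$ be the probability that Alice emits $k$ photons, and let $P_k$ be the distribution of $\mu$ given $k$. Its mean $\lambda_k\in[\mu_-,\mu_+]$ satisfies

$$
\lambda_k=(k+1)p_{k+1}/p_k,\qquad P_{k+1}(d\mu)=(\mu/\lambda_k)P_k(d\mu).\tag{4}
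$$

Alice may prepare $\alpha$ in superposition in a register $A$ and measure it later. The register and the pulse are then in the state $\sum_k\sqrt{p_k}\,|k\rangle_A|k\rangle$, where $|k\rangle_A$ is the wave function $e^{-\mu/2}\alpha^k/\sqrt{k!\,p_k}$. These functions are orthonormal because $\phi$ is uniform, and we restrict all operators on $A$ to their span $\mathcal H_A$. Multiplication by $\alpha$ and by $\mu$ then become

$$
\hat\alpha=\sum_k\sqrt{\lambda_k}\,|k+1\rangle\langle k|,\qquad\hat\mu=\sum_k\lambda_k|k\rangle\langle k| .
$$

Measuring $\mu$ alone is equivalent to measuring $k$ and drawing $\mu$ from $P_k$. Whatever Eve does, Alice's registers remain in the state $\rho_A^{\otimes N}$, where $\rho_A=\sum_kp_k|k\rangle\langle k|$.

In Bob's space $\mathcal H_B$, let $|j\rangle$ denote $j$ photons in the LO mode and none elsewhere. Put $C=1-|0\rangle\langle0|$ and $1_{\rm ex}=C-|1\rangle\langle1|$, and let $\{|\chi_j\rangle\}_{j\ge1}$ be an orthonormal basis of the range of $1_{\rm ex}$. We write $|k,j\rangle$ for $|k\rangle_A|j\rangle$. For a measurement with real outcome $Z$, we write $\hat Z$ for the operator whose expectation value is the mean of $Z$.

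The proof rests on a single positive operator, which measures the departure from a purely lossy channel:

$$
\begin{aligned}
M&=\sum_{k\ge0}|v_k\rangle\langle v_k|+|0,1\rangle\langle0,1|+1_{\rm ex}\\
&=C-\sqrt\eta\,\big(\hat\alpha\otimes|1\rangle\langle0|+{\rm h.c.}\big)+\eta\,\hat\mu\otimes|0\rangle\langle0| ,
\end{aligned}\tag{5}
$$

where $|v_k\rangle=|k+1,1\rangle-\sqrt{\eta\lambda_k}\,|k,0\rangle$. We will see that the tests bound $M$, and that $M$ bounds the two unobserved quantities on which secrecy depends.

To define these quantities, we describe a data pulse by a filter from $\mathcal H_B$ to a qubit $Q$, with Kraus operators

$$
A_0=\sqrt q\,|0\rangle_Q\langle0|+|1\rangle_Q\langle1|,\qquad A_j=|1\rangle_Q\langle\chi_j|\quad(j\ge1).
$$

Filtering and then measuring $b$ on $Q$ has the POVM elements $q|0\rangle\langle0|$ and $C$, as in step (ii). In a virtual protocol, Alice and Bob apply the isometry $|j\rangle_A|b\rangle_Q\mapsto|k=j-b\rangle|b\rangle_Q$ to each kept pulse and measure $k\ge-1$. If they then measure $b$ and draw $\mu$ from $P_{k+b}$, they reproduce the real protocol, in which the phase $\phi$ of a data pulse is never used. We set $\lambda_{-1}=\mu_-$.

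For pure loss and $\eta\to0$, the number $k$ counts the lost photons, and the qubit is left in the state

$$
|\xi_k\rangle=\sqrt{f(0|\lambda_k)}\,|0\rangle_Q+\sqrt{f(1|\lambda_k)}\,|1\rangle_Q .
$$

The first unobserved quantity is the number $n_{\rm ph}$ of *phase errors*, that is, of qubits that would be found in the orthogonal state $|\xi_k^\perp\rangle$. The second is the sum, over the kept pulses, of

$$
Y=\ln\frac{f(b|\mu)}{f(b|\lambda_k)},\qquad|Y|\le y\equiv\ln(\mu_+/\mu_-).
$$

It measures how much better $\mu$ predicts $b$ than $k$ does. We set $Y=b=0$ for discarded pulses.

We estimate both quantities from the tests, starting with the operator $\hat T$. Fix $\alpha$ and let $\pi_j=e^{-x}x^j/j!$. A test clicks with the POVM element $1-|\sqrt xe^{i\theta}\rangle\langle\sqrt xe^{i\theta}|$. Averaging Eq. (3) over $\theta$ gives

$$
\hat T_\alpha=e^x(1+2x)\Big(1-\sum_j\pi_j|j\rangle\langle j|\Big)-\frac{e^x}{\sqrt{\mu_+}}\sum_j\sqrt{\pi_j\pi_{j+1}}\,\big(\alpha|j+1\rangle\langle j|+{\rm h.c.}\big).
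$$

Since $\pi_j\le\pi_1$ for $j\ge1$, the first term is at least $x+(1+2x)(1-x)C$. In the second term, $j=0$ contributes $-\sqrt\eta(\alpha|1\rangle\langle0|+{\rm h.c.})$. The remaining part is supported on the range of $C$ and has norm at most $\sqrt2\,x^{3/2}$. For $x\le1/10$ we have $(1+2x)(1-x)-\sqrt2\,x^{3/2}\ge1$, and hence

$$
\hat T_\alpha\ge x+C-\sqrt\eta\,\big(\alpha|1\rangle\langle0|+{\rm h.c.}\big).
$$

Including Alice's measurement of $\alpha$ and comparing with Eq. (5), we obtain

$$
\hat T\ge M+\eta(\mu_+-\hat\mu).\tag{6}
$$

This inequality holds on all of $\mathcal H_A\otimes\mathcal H_B$, with no photon-number cutoff.

Operator inequalities of this kind lead to finite-size bounds, as in Ref. [14]. Define

$$
\bar n_{\rm ph}=(1-\tau)\Big[\frac{\bar T}{\tau}-\eta N(\mu_+-m)\Big]+2\sqrt{Vl},\qquad V=\bar n+\frac{16(\bar n'+4l)}{\tau^2},\tag{7}
$$

and take $\bar T$ large enough that $\bar n_{\rm ph}>0$. Suppose that each data pulse is measured with an outcome $Z\in[-1,1]$ that vanishes unless the pulse is kept. Suppose also that $\hat Z\le M-U\otimes1$ for a bounded Hermitian $U$ on $\mathcal H_A$. We claim that, for any attack,

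$$
\Pr\Big[\text{(iii) is passed and }\sum_{\rm data}Z>\bar n_{\rm ph}-(1-\tau)N\,{\rm Tr}(\rho_AU)\Big]\le\epsilon.\tag{8}
$$

To prove this, assign $Z=-(1-\tau)T/\tau$ to each test. By Eq. (6), the mean operator of $Z$ for a whole round is at most $U'\otimes1$, where

$$
U'=-(1-\tau)\big[U+\eta(\mu_+-\hat\mu)\big].
$$

Take $s=\sqrt{l/V}\le\tau/8$, so that $s|Z|\le1/2$. Because $e^{z-z^2}\le1+z$ for $z\ge-1/2$, the mean operator of $e^{sZ-s^2Z^2}$ lies between $0$ and $(1+sU')\otimes1$. This ordering is preserved by tensor powers, and the upper bound acts only on Alice's registers. Therefore

$$
\mathbb E\exp\Big(s\sum Z-s^2\sum Z^2\Big)\le\big[1+s\,{\rm Tr}(\rho_AU')\big]^N\le e^{sN{\rm Tr}(\rho_AU')},
$$

where the sums run over all rounds. By Markov's inequality, except with probability $\epsilon$,

$$
\sum Z\le N\,{\rm Tr}(\rho_AU')+s\sum Z^2+l/s .
$$

If step (iii) is passed, then $\sum Z^2\le V$ and $\sum T\le\bar T$. Together with ${\rm Tr}(\rho_A\hat\mu)=m$, this gives Eq. (8).

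We apply Eq. (8) first to the phase errors. For $k\ge0$, pulling $|k\rangle|\xi_k^\perp\rangle$ back through the isometry and $A_0$ gives $\sqrt{f(0|\lambda_k)}\,|v_k\rangle$, up to a sign. The case $k=-1$ contributes at most $|0,1\rangle\langle0,1|$ to the error operator, and the $A_j$ with $j\ge1$ contribute at most $1_{\rm ex}$. The error operator is thus at most $M$, and Eq. (8) with $U=0$ gives

$$
\Pr\big[\text{(iii) is passed and }n_{\rm ph}>\bar n_{\rm ph}\big]\le\epsilon.\tag{9}
$$

For the second quantity, let $D_{kb}$ be the mean of $Y$ given $k$ and $b$. For $k\ge0$, Eq. (4) shows that $e^Y$ is the density of $P_{k+b}$ with respect to the probability distribution $P_k(d\mu)(\mu+c)/(\lambda_k+c)$. Hence $D_{kb}$ is a relative entropy, and $0\le D_{kb}\le y$. For $k=-1$ we have $b=1$ and $Y\ge0$. It follows that

$$
\hat Y\ge\sum_{k\ge0}\big(qD_{k0}|k,0\rangle\langle k,0|+D_{k1}|k+1,1\rangle\langle k+1,1|\big).
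$$

Choose any $\kappa\ge2y$. For $0\le D\le y$ and complex $u,v$, minimizing over $u$ gives

$$
D|u|^2+\kappa|u-v|^2\ge\frac{\kappa D}{\kappa+y}|v|^2 .
$$

We use this for each $k$, with $u$ and $v/\sqrt{\eta\lambda_k}$ the amplitudes of $|k+1,1\rangle$ and $|k,0\rangle$. The result is

$$
\hat Y+\kappa M\ge\frac{\kappa}{\kappa+y}\,W\otimes|0\rangle\langle0|,\qquad W=\eta\sum_kR_k|k\rangle\langle k|,
$$

where $R_k=\lambda_kD_{k1}+cD_{k0}$. Since $0\le W\le2qy$, we have $W\otimes|0\rangle\langle0|\ge W\otimes1-2qyC$. Moreover $\hat b=C$. The variable $Z=-(Y+2qyb)/\kappa$ therefore meets the conditions of Eq. (8) with $U=W/(\kappa+y)$. Except with probability $\epsilon$, either step (iii) aborts or

$$
\sum Y\ge Y_0\equiv\frac{(1-\tau)\kappa}{\kappa+y}\,\eta NR-\kappa\bar n_{\rm ph}-2qy\bar n,\tag{10}
$$

where $R=\sum_kp_kR_k$. By Eq. (4),

$$
R_k=\int g\,dP_k-g(\lambda_k)\ge0,\qquad g(\mu)=\mu\ln f(1|\mu)+c\ln f(0|\mu).\tag{11}
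$$

We now turn these estimates into a bound on Eve's knowledge. Let $\omega$ denote the announcements of step (iii) together with the values $k_i$. We consider only those $\omega$ that pass, and read sums over $\omega$ as integrals where needed. Give Eve $\omega$ and a purification of the $n$ qubits. The unnormalized joint state is

$$
|\Psi_\omega\rangle=\sum_{\mathbf e\in\{0,1\}^n}|\xi^{\mathbf e}\rangle|\psi_{\mathbf e}\rangle ,
$$

where $|\xi^{\mathbf e}\rangle$ has the factor $|\xi_{k_i}\rangle$ if $e_i=0$ and $|\xi_{k_i}^\perp\rangle$ if $e_i=1$. Eve's state is $\rho_\omega=\sum_{\mathbf e}|\psi_{\mathbf e}\rangle\langle\psi_{\mathbf e}|$, and $\sum_\omega{\rm Tr}\rho_\omega\le1$. Let $|\Psi'_\omega\rangle$ retain only the terms of weight $|\mathbf e|\le\bar n_{\rm ph}$. By Eq. (9), this truncation changes the total state by at most $2\sqrt\epsilon$ in trace norm.

We compare the truncated superposition with a mixture, using a weighted form of the argument in Refs. [15,16]. Let $|\psi'_{\mathbf b}\rangle=\langle\mathbf b|\Psi'_\omega\rangle$ and $f_i=f(b_i|\lambda_{k_i})$. For any $\Lambda\ge1$, the Cauchy–Schwarz inequality gives

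$$
\begin{aligned}
|\psi'_{\mathbf b}\rangle\langle\psi'_{\mathbf b}|&\le\Big(\sum_{\mathbf e}\Lambda^{-|\mathbf e|}|\langle\mathbf b|\xi^{\mathbf e}\rangle|^2\Big)\sum_{|\mathbf e|\le\bar n_{\rm ph}}\Lambda^{|\mathbf e|}|\psi_{\mathbf e}\rangle\langle\psi_{\mathbf e}|\\
&\le\Lambda^{\bar n_{\rm ph}}\prod_i\Big(f_i+\frac{1-f_i}{\Lambda}\Big)\,\rho_\omega .
\end{aligned}
$$

We have $(1-f_i)/f_i\le c/\mu_-$. Choosing $\Lambda=1+c\bar n/(\mu_-\bar n_{\rm ph})$, we find

$$
|\psi'_{\mathbf b}\rangle\langle\psi'_{\mathbf b}|\le\exp\big[-S+\bar n_{\rm ph}(1+\ln\Lambda)\big]\rho_\omega,\qquad S\equiv-\sum_i\ln f_i .\tag{12}
$$

Now $S=L(\mathbf b)+\sum Y$. If Alice accepts and has found the right string, then $L(\mathbf b)\ge L_-$. By Eq. (10) and correctness, the probability of accepting with $S<L_-+Y_0$ is thus at most $2\epsilon$.

Remove this event from the accepted state, and then replace $\Psi_\omega$ by $\Psi'_\omega$. The two changes amount to at most $2\epsilon+2\sqrt\epsilon$ in trace norm. Acceptance only multiplies the left side of Eq. (12) by a probability, and the hash in step (iv) takes $2^{n_{\rm EC}}$ values. In the modified state, Eve's unnormalized state for each $\mathbf b$ is therefore at most $2^{-h}\sigma$, where $\sigma$ is independent of $\mathbf b$, ${\rm Tr}\,\sigma\le1$, and

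$$
h\ln2=L_-+Y_0-\bar n_{\rm ph}(1+\ln\Lambda)-n_{\rm EC}\ln2 .
$$

Under this condition, the leftover hash lemma [16,17] states that step (v) gives a key within trace distance $\frac12\,2^{(n_{\rm key}-h)/2}$ of a uniform key independent of Eve. This is at most $\epsilon/2$ whenever

$$
\begin{aligned}
n_{\rm key}\ln2\le{}&\frac{(1-\tau)\kappa}{\kappa+y}\,\eta NR-\bar n_{\rm ph}\Big[1+\kappa+\ln\Big(1+\frac{c\bar n}{\mu_-\bar n_{\rm ph}}\Big)\Big]\\
&-2qy\bar n-(L_+-L_-)-3l-\ln2 .
\end{aligned}\tag{13}
$$

By the triangle inequality, the real key is then secret with parameter $2(\epsilon+\sqrt\epsilon)+\epsilon/2\le5\sqrt\epsilon$. This completes the security proof. It holds for every $P$ and all thresholds, and assumes nothing about the channel.

To evaluate Eq. (13), we use the spurious-count model of Ref. [2]. After a displacement by $-\beta$, the click probability is

$$
1-(1-\nu\eta)\exp\big(-|\sqrt\eta\,\alpha-\beta|^2\big).
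$$

Assume $\nu\le\mu_+$ and $\tau xN\ge l$. A data pulse is then kept with probability at most $3q$, and a test clicks with probability at most $5x$. Expanding the click probability and averaging Eq. (3) over $\theta$ gives the mean score $\eta(\mu_+-m+\nu)+O(x^2)$ per test.

Each of $n$, $n'$, $\sum T$ and $L(\mathbf b)$ is a sum of $N$ independent terms. Suppose that such terms are bounded by $B$ and are nonzero with probability at most $p$, where $Np\ge l$. By Bernstein's inequality, the sum is within $O(B\sqrt{Npl})$ of its mean except with probability $\epsilon$. We place the thresholds at these distances from the means. Including hash collisions, the abort probability is then at most $5\epsilon$, and

$$
\begin{aligned}
&\bar n=O(qN),\qquad L_+-L_-=O\big(\ln(1+c/\mu_-)\sqrt{qNl}\,\big),\\
&\bar n_{\rm ph}=(1-\tau)\nu\eta N+O(x^2N)+O\big(\sqrt{(q+x/\tau)Nl}\,\big).
\end{aligned}\tag{14}
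$$

Every fluctuation is of order $\sqrt{\eta N}$ rather than $\sqrt N$, because rounds that are neither kept nor click contribute nothing.

It remains to make $R$ large. Since $g''(\mu)=c/[\mu(\mu+c)]$, Eq. (11) and Taylor's theorem give

$$
R\ge\frac{c}{2\mu_+(\mu_++c)}\,\mathbb E\big[(\mu-\lambda_k)^2\big],
$$

where $\mu$ is drawn from $P$ and $k$ is Poisson with mean $\mu$. The rate is thus governed by the error made in estimating $\mu$ from $k$, a connection familiar from the classical Poisson channel [18].

The van Trees inequality [19] bounds the mean square error of any estimator from below by $1/(\mathbb E[I(\mu)]+I_P)$. Here $I(\mu)=1/\mu$ is the Fisher information of the Poisson distribution, and $I_P$ is that of a smooth prior density vanishing at its endpoints. We take the density $a^{-1}\cos^2[\pi(\mu-m)/2a]$ on $|\mu-m|\le a$, which has $I_P=\pi^2/a^2$, and choose

$$
a=\delta^{-2},\qquad m=\delta^{-3},\qquad c=\delta^{-4},\qquad\tau=\delta,\qquad\kappa=1 .
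$$

Then $\mu_\pm=m(1\pm\delta)$, $y\le3\delta$, and

$$
R\ge\frac12\Big(1+\frac{\mu_+}{c}\Big)^{-1}\Big(\frac{\mu_+}{\mu_-}+\frac{\pi^2\mu_+}{a^2}\Big)^{-1}=\frac12-O(\delta).\tag{15}
$$

For small $\delta$, the conditions (1) imply all the assumptions made above on $q$, $\kappa$, $\nu$ and $N$. In units of $\eta N$, Eq. (14) gives

$$
\bar n_{\rm ph}=O\Big(\frac{\delta}{\ln(1/\delta)}\Big),\qquad\frac{c\bar n}{\mu_-}=O(\delta^{-5}),\qquad qy\bar n=O(\eta\delta^{-7}),\qquad L_+-L_-=O(\delta).
$$

The second term of Eq. (13) grows in magnitude with $\bar n_{\rm ph}$, so these estimates bound every subtracted term by $O(\delta)\eta N$. With Eq. (15), this proves Eq. (2).

Much of the gain is already available with two intensities. For fixed $P$, $c$ and $\kappa$, let $N\to\infty$, then $\eta\to0$ and $\tau\to0$. The key gain $G=n_{\rm key}/N$ allowed by Eq. (13) satisfies

$$
\frac{G\ln2}{\eta}\to\frac{\kappa R}{\kappa+y}-\nu\Big[1+\kappa+\ln\Big(1+\frac{c(c+m+\nu)}{\mu_-\nu}\Big)\Big].\tag{16}
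$$

Let $P$ give equal weights to $\mu_-$ and $\mu_+=2$, and use $R\ge p_0R_0$. For $\mu_-\to0$ and $c\to\infty$, Eq. (11) gives $p_0R_0\to e^{-2}\ln(1+e^2)$. Without noise, phase-randomized on–off keying thus approaches $G\approx0.415\eta$. For $\mu_-=0.01$ and $c=50$ we have $p_0R_0>0.263$. With $\kappa=30$ and $\nu=10^{-3}$, Eq. (16) then gives $G>0.24\eta$, which still exceeds noiseless decoy-state BB84.

Finally, we show that the $1/\eta^2$ block length found in Ref. [8] is unavoidable for homodyne and heterodyne protocols. Let Alice send coherent states with any distribution. Let Bob measure them one by one with either detector, and allow any classical processing afterwards. Compare a purely lossy channel with the attack in which Eve heterodynes each pulse and, on outcome $\alpha'$, sends $|\sqrt\eta\,\alpha'\rangle$.

Given $\alpha$, Bob's outcome is Gaussian with the same mean in both cases. The attack multiplies its variance by $1+2\eta$ for homodyne and by $1+\eta$ for heterodyne detection. The relative entropy between the two cases is therefore at most $\eta^2$ per pulse. By Pinsker's inequality, the acceptance probabilities differ by at most $\eta\sqrt{N/2}$.

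Under the attack, the data of Alice and Bob are independent given Eve's outcomes, and public discussion preserves this [20]. Eve can therefore sample a string that matches Bob's key as often as Alice's key does. If the protocol is $\epsilon_c$-correct and $\epsilon_s$-secret and outputs at least one bit, its acceptance probability $p$ under the attack obeys $p-\epsilon_c\le p/2+\epsilon_s$. On the lossy channel it thus accepts with probability at most

$$
2(\epsilon_c+\epsilon_s)+\eta\sqrt{N/2}.
$$

At the block length of Eq. (1), the last term vanishes as $\eta\to0$. No such protocol then yields a key, whereas the present one yields Eq. (2).

In summary, a strong phase reference and one threshold detector suffice for an unconditionally secure key rate approaching $\eta/(2\ln2)$, with a block length of order $1/\eta$ and a noise requirement on $\nu$ that does not depend on $\eta$. For infinite blocks and no noise, this equals the high-loss rate of Gaussian modulation and does not exceed it. The exponents in Eq. (1) are not optimized and step (iv) is not computationally efficient, so we claim no advantage at present experimental block lengths. A test with smaller variance, and a version in which Bob uses the transmitted reference in place of his own LO, are left open.

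&nbsp;

[1] S. Pirandola, R. Laurenza, C. Ottaviani, and L. Banchi, Nat. Commun. **8**, 15043 (2017).

[2] M. Koashi, Phys. Rev. Lett. **93**, 120501 (2004); quant-ph/0403131.

[3] C. H. Bennett, Phys. Rev. Lett. **68**, 3121 (1992).

[4] K. Tamaki, N. Lütkenhaus, M. Koashi, and J. Batuwantudawe, Phys. Rev. A **80**, 032302 (2009).

[5] W.-Y. Hwang, Phys. Rev. Lett. **91**, 057901 (2003); X.-B. Wang, *ibid.* **94**, 230503 (2005); H.-K. Lo, X. Ma, and K. Chen, *ibid.* **94**, 230504 (2005).

[6] F. Grosshans *et al.*, Nature **421**, 238 (2003); C. Weedbrook *et al.*, Phys. Rev. Lett. **93**, 170504 (2004).

[7] A. Leverrier, Phys. Rev. Lett. **118**, 200501 (2017).

[8] A. Leverrier, F. Grosshans, and P. Grangier, Phys. Rev. A **81**, 062343 (2010).

[9] C. Portmann and R. Renner, Rev. Mod. Phys. **94**, 025008 (2022).

[10] M. M. Wilde, M. Tomamichel, and M. Berta, IEEE Trans. Inf. Theory **63**, 1792 (2017).

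[11] Y. Kochman, L. Wang, and G. W. Wornell, arXiv:1407.5883.

[12] T. Ikuta and K. Inoue, New J. Phys. **18**, 013018 (2016); K. Banaszek, M. Jachura, P. Kolenderski, and M. Lasota, arXiv:2109.12335; K. Łukanowski, M. Wójcik, S. Olivares, K. Banaszek, and M. Jarzyna, arXiv:2603.20395.

[13] L. F. Melo, J. J. Lacerda, J. A. Mora Rodríguez, and A. B. Tacla, arXiv:2610.10414.

[14] T. Matsuura, K. Maeda, T. Sasaki, and M. Koashi, Nat. Commun. **12**, 252 (2021).

[15] N. J. Bouman and S. Fehr, in *Advances in Cryptology – CRYPTO 2010*, LNCS **6223**, p. 724.

[16] R. Renner, Ph.D. thesis, ETH Zurich (2005); quant-ph/0512258.

[17] M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory **57**, 5524 (2011); for infinite-dimensional side information, M. Berta, F. Furrer, and V. B. Scholz, J. Math. Phys. **57**, 015213 (2016).

[18] R. Atar and T. Weissman, IEEE Trans. Inf. Theory **58**, 1302 (2012).

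[19] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[20] U. M. Maurer, IEEE Trans. Inf. Theory **39**, 733 (1993); M. Curty, M. Lewenstein, and N. Lütkenhaus, Phys. Rev. Lett. **92**, 217903 (2004).
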